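\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\dM}{\dim_{\mathrm M}}
\newcommand{\dA}{\dim_{\mathrm A}}
\newcommand{\dqA}{\dim_{\mathrm{qA}}}
\newcommand{\dS}{\overline{\dim}_{\mathrm A,\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\pq}{(\tfrac1p,\tfrac1q)}

\begin{document}

\title[Type sets of spherical maximal functions]
{Type sets of spherical maximal functions:\\ a short proof}
\author{Claude}
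\date{Autonomous unpublished manuscript}

\begin{abstract}
Roos and Seeger identified the convex sets that arise as the closure of
the $L^p\to L^q$ type set of a spherical maximal operator with radii in a
subset of $[1,2]$. We give a short proof of their theorem and of the $L^p$
improving bounds on which it rests. The critical estimate in two
dimensions was previously derived from weighted inequalities and
pseudodifferential operators, or from the bilinear restriction theorem for
the cone. We obtain it from Plancherel's theorem, a change of variables,
interpolation, and a pointwise inequality for finite sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\sigma$ be the rotation invariant probability measure
on $S^{d-1}$. For a nonempty set $E\subset[1,2]$ and a continuous function
$f$ on $\R^d$ put
\[
\A_tf(x)=\int f(x-t\omega)\,d\sigma(\omega),\qquad
M_Ef(x)=\sup_{t\in E}|\A_tf(x)|.
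\]
The \emph{type set} $\cT_E$ consists of the points $\pq\in[0,1]^2$ for
which an inequality $\|M_Ef\|_q\le C\|f\|_p$ holds. It is convex by
interpolation. Roos and Seeger \cite{RS} found all sets of the form
$\overline{\cT_E}$, and our purpose is to simplify the proof of their
result.

For $E=[1,2]$ the diagonal estimates are the theorems of Stein
\cite{St76} and Bourgain \cite{Bo}, and the off-diagonal ones were found
by Schlag \cite{Sc} and Schlag and Sogge \cite{SS}. Endpoints are treated
in \cite{Lee,LZ}. For general $E$, Seeger, Wainger and Wright \cite{SWW}
showed that the Minkowski dimension governs the case $p=q$. Anderson,
Hughes, Roos and Seeger \cite{AHRS} discovered that dimensions of Assouad
type are needed when $p<q$. See \cite{RSsurvey} for a survey and
\cite{BRRS} for related problems on the wave equation.

We need the following notions. Write $N(E,\delta)$ for the least number of
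closed intervals of length $\delta$ that cover $E$. For $0\le\theta<1$,
the \emph{upper Assouad spectrum} $\dS E$ is the infimum of all $s>0$ for
which there is a $C$ with
\begin{equation}\label{eq:dim}
N(E\cap I,\delta)\le C(|I|/\delta)^s
\end{equation}
whenever $0<\delta<1$ and $I\subset[1,2]$ is an interval with
$|I|\ge\delta^\theta$. It is nondecreasing in $\theta$. Its value at
$\theta=0$ is the upper Minkowski dimension $\dM E$, and its limit as
$\theta\to1$ is the quasi-Assouad dimension $\dqA E$ (see
\cite{LX,FHHTY}). Requiring \eqref{eq:dim} for all $|I|\ge\delta$ defines
the Assouad dimension $\dA E$.

For $0\le\beta\le\gamma\le1$ let $\cQ(\beta,\gamma)$ be the convex hull of
\begin{gather*}
Q_1=(0,0),\qquad
Q_{2,\beta}=\big(\tfrac{d-1}{d-1+\beta},\tfrac{d-1}{d-1+\beta}\big),\\
Q_{3,\beta}=\big(\tfrac{d-\beta}{d-\beta+1},\tfrac1{d-\beta+1}\big),\qquad
Q_{4,\gamma}=\big(\tfrac{d(d-1)}{d^2+2\gamma-1},\tfrac{d-1}{d^2+2\gamma-1}\big).
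\end{gather*}
We shall prove the following two theorems, which are Theorems 1.1 and 1.2
and Remark 1.3 of \cite{RS}.

\begin{thm}\label{thm:upper}
Let $d\ge2$, $\beta=\dM E$ and $\gamma=\dqA E$. Then $\cT_E$ contains the
interior of $\cQ(\beta,\gamma)$ and the half-open segment
$[Q_1,Q_{2,\beta})$.
\end{thm}

\begin{thm}\label{thm:type}
Let $d\ge2$ and $\W\subset[0,1]^2$.

\textup{(i)} There is a nonempty $E\subset[1,2]$ with
$\overline{\cT_E}=\W$ if and only if $\W$ is closed and convex and
\begin{equation}\label{eq:sandwich}
\cQ(\beta,\gamma)\subset\W\subset\cQ(\beta,\beta)
\quad\text{for some }0\le\beta\le\gamma\le1.
\end{equation}

\textup{(ii)} If $\overline{\cT_E}=\W$ and \eqref{eq:sandwich} holds, then
$\beta=\dM E$, and the least admissible $\gamma$ equals $\dqA E$.

\textup{(iii)} If $\gamma$ is the least admissible value and
$\gamma\le\gamma_*\le1$, the set $E$ in \textup{(i)} can be chosen with
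$\dA E=\gamma_*$.
\end{thm}

The difficulty lies at the vertex $Q_{4,\gamma}$ when $d=2$ and
$\gamma>1/2$. There $q=2p=3+2\gamma$, so that $p>2$ and the $TT^*$
argument of \cite{AHRS} does not apply. The proof in \cite{RS} goes
through an $L^2$ inequality on $\R^4$ with a singular weight. It uses the
Calder\'on--Vaillancourt theorem, analytic interpolation of mixed norms,
and fractional integration. A second proof, by Lee, Roncal, Zhang and Zhao
\cite{LRZZ}, gives an endpoint result as well, but depends on the bilinear
restriction theorem for the cone of Wolff \cite{Wo} and Tao \cite{Ta}.

The argument given here uses none of these tools. Consider the parts of
$\A_tf$ that come from two frequency sectors whose width and distance are
both about $\alpha$. For bounded $f$ their product is $O(\alpha^2)$. For
$f\in L^2$ the integral of the squared product, summed over the relevant
radii, is $O(\alpha^{1-2\gamma})$. The $p$th power of its $L^p$ norm is
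therefore $O(\alpha^{1-2\gamma}\alpha^{2(p-2)})$, and the exponent
vanishes exactly when $2p=3+2\gamma$. An elementary inequality
(Lemma~\ref{lem:halving}) bounds the whole average pointwise using only
the \emph{largest} such product at each scale $\alpha$. Thus no
orthogonality between the products is needed.

Several of these ideas have appeared before. Interpolating a bilinear
estimate with the $L^\infty$ bound for sectors is the scheme of Lee
\cite{Lee} and of \cite{LRZZ}. The point here is that for
Theorem~\ref{thm:upper} an $L^2$ bilinear estimate is enough. That
estimate, Proposition~\ref{prop:bilinear}, is a fractal version of a
classical one (\emph{cf.}\ \cite{KM}) and a counterpart of
\cite[Proposition 4.2]{RS}. Lemma~\ref{lem:halving} is a variant of the
broad--narrow argument of Bourgain and Guth \cite{BG}. For
Theorem~\ref{thm:type} we keep the plan of \cite{RS}, which is to write
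$\W$ as a countable intersection of quadrangles. However, we use one
finite set at each step in place of a uniform family of Assouad regular
sets, and we do not need to track any rates of decay.

Besides textbook facts we quote one result, and only for $d=2$ and
$\dM E=1$. It is Bourgain's circular maximal theorem in the form
\eqref{eq:bourgain}, which \cite{RS} quotes in the same case.

\subsection*{Summary of the paper}
\begin{itemize}
\item[--] In \S\ref{sec:setup} we reduce Theorem~\ref{thm:upper} to a
planar estimate at one frequency, Theorem~\ref{thm:planar}.
\item[--] In \S\ref{sec:sectors} and \S\ref{sec:bilinear} we prove that
estimate.
\item[--] In \S\ref{sec:lower} we derive the necessary conditions.
\item[--] In \S\ref{sec:cantor} we construct the dilation sets, and in
\S\ref{sec:type} we prove Theorem~\ref{thm:type}.
\end{itemize}

\subsection*{Notation}
We set $\widehat f(\xi)=\int e^{-i\langle x,\xi\rangle}f(x)\,dx$ and write
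$m(D)$ for the operator with Fourier multiplier $m$. Finite sets carry
counting measure, and $\|\cdot\|_{p\to q}$ is the $L^p\to L^q$ operator
norm. The symbols $\lc$ and $\approx$ denote inequality and equivalence up
to constants. In Proposition~\ref{prop:single}, Theorem~\ref{thm:planar}
and their proofs, these constants depend only on $d$ and on fixed cutoff
functions.

\section{Reduction to a single frequency}\label{sec:setup}

The arguments in this section are standard. They follow
\cite{SWW,AHRS,RS} and are included for completeness.

\subsection{Half-wave operators}
Let $\varphi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, and put
$\chi(r)=\varphi(r)-\varphi(2r)$. Define
\[
M_E^0f=\sup_{t\in E}|\A_t\varphi(|D|)f|,\qquad
M_E^jf=\sup_{t\in E}|\A_t\chi(2^{-j}|D|)f|\quad(j\ge1).
\]
Then $M_Ef\le\sum_{j\ge0}M_E^jf$. Since
$M_E^0f\lc(1+|\cdot|)^{-d-1}*|f|$, the operator $M_E^0$ is bounded from
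$L^p$ to $L^q$ whenever $p\le q$.

Fix $j\ge1$ and let $\delta=2^{-j}$. Choose $\psi\in C_c^\infty((1/4,4))$
with $0\le\psi\le1$ and $\psi=1$ on $[1/2,2]$, and set
\[
T_t=\delta^{\frac{d-1}2}e^{it|D|}\psi(\delta|D|).
\]
Recall from \cite[Ch.~VIII]{St93} that
\begin{equation}\label{eq:sigma}
\widehat\sigma(\xi)=\sum_\pm e^{\pm i|\xi|}c_\pm(|\xi|),\qquad
|c_\pm^{(k)}(r)|\le C_k(1+r)^{-\frac{d-1}2-k}.
\end{equation}
In polar coordinates, the kernel of $e^{it|D|}\psi(\delta|D|)$ is a
constant times
\[
\delta^{-d}\sum_\pm\int e^{ir(t\pm|x|)/\delta}\,
c_\pm(r|x|/\delta)\,\psi(r)\,r^{d-1}\,dr .
\]
Integration by parts bounds this by
$C\delta^{-d}(1+|x|/\delta)^{-\frac{d-1}2}(1+||x|-|t||/\delta)^{-2d}$, and
the same holds with $\psi^2$ in place of $\psi$. For $s,t\in[1,2]$ it
follows that
\begin{gather}
\|T_t\|_{1\to1}+\|T_t\|_{\infty\to\infty}\lc1,\qquad
\|T_t\|_{1\to\infty}\lc\delta^{-1},\label{eq:fixed}\\
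\|T_tT_s^*\|_{1\to\infty}\lc\delta^{-1}(1+|t-s|/\delta)^{-\frac{d-1}2}.
\label{eq:disp}
\end{gather}
Plancherel's theorem gives $\|T_t\|_{2\to2}\le\delta^{(d-1)/2}$.

\subsection{Discretization}
Let $\cE$ be a maximal $\delta$-separated subset of $E$. Then
$\#(\cE\cap I)\le2N(E\cap I,\delta)$ for every interval $I$. Given
$t\in E$, choose $s\in\cE$ with $|t-s|\le\delta$. By \eqref{eq:sigma},
\begin{gather*}
\A_t\chi(\delta|D|)=\sum_\pm m_\pm(\delta D)\,T_{\pm s},\\
m_\pm(\xi)=\delta^{-\frac{d-1}2}c_\pm(t|\xi|/\delta)\,
e^{\pm i(t-s)|\xi|/\delta}\chi(|\xi|).
\end{gather*}
The functions $m_\pm$ stay in a bounded subset of $C_c^\infty$. Hence the
kernels of $m_\pm(\delta D)$ are $O(w)$, where
$w(x)=\delta^{-d}(1+|x|/\delta)^{-d-1}$. Since $|T_{-s}f|=|T_s\bar f|$, we
obtain
\[
M_E^jf\lc w*\max_{s\in\cE}|T_sf|+w*\max_{s\in\cE}|T_s\bar f|.
\]
Regard $Tf(x,t)=T_tf(x)$ as a function on $\R^d\times\cE$. Then
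\begin{equation}\label{eq:discrete}
\|M_E^j\|_{p\to q}\lc\|T\|_{p\to q}
:=\|T\|_{L^p(\R^d)\to L^q(\R^d\times\cE)}.
\end{equation}

\subsection{The four vertices}
All upper bounds in this paper will come from the next statement.

\begin{prop}\label{prop:single}
Let $j\ge1$, $\delta=2^{-j}$, $0\le\beta\le\gamma\le1$ and $K\ge1$.
Suppose that
\[
N(E,\delta)\le K\delta^{-\beta},\qquad
N(E\cap I,\delta)\le K(|I|/\delta)^\gamma\quad\text{whenever }|I|\ge\delta.
\]
Then $\|M_E^j\|_{p\to q}\lc jK$ for all $\pq\in\cQ(\beta,\gamma)$.
\end{prop}

Its only substantial case is the following theorem, which is proved in
\S\ref{sec:sectors} and \S\ref{sec:bilinear}.

\begin{thm}\label{thm:planar}
Let $d=2$, $1/2\le\gamma\le1$ and $q=2p=3+2\gamma$. Let $\cE\subset[1,2]$
be a finite set with $\#(\cE\cap I)\le K(|I|/\delta)^\gamma$ for all
intervals $I$ of length at least $\delta=2^{-j}$. Then
\[
\|Tf\|_{L^q(\R^2\times\cE)}\lc jK^{1/q}\|f\|_p.
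\]
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:single} given
Theorem~\ref{thm:planar}]
By \eqref{eq:discrete} and the Riesz--Thorin theorem it suffices to bound
$T$ at the vertices. The fixed time estimates give
$\|T\|_{\infty\to\infty}\lc1$, which covers $Q_1$, and
\[
\|T\|_{1\to1}\lc K\delta^{-\beta},\qquad
\|T\|_{2\to2}\lc K^{\frac12}\delta^{\frac{d-1-\beta}2},\qquad
\|T\|_{1\to\infty}\lc\delta^{-1}.
\]
Interpolating the middle bound with each of the other two yields
\[
\|T\|_{p\to p}\lc K\delta^{\frac{d-1}{p'}-\frac\beta p}\quad(p\le2),\qquad
\|T\|_{q'\to q}\lc K\delta^{\frac{d+1-\beta}q-1}\quad(q\ge2).
\]
The exponents of $\delta$ vanish at $Q_{2,\beta}$ and $Q_{3,\beta}$,
respectively.

At $Q_{4,\gamma}$ we use Theorem~\ref{thm:planar} if $d=2$ and
$\gamma\ge1/2$. In all other cases $2\gamma\le(d-1)^2$, which means that
$p\le2$ at this vertex. Put $r=2+\frac{4\gamma}{d-1}$. Interpolation
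between \eqref{eq:disp} and $\|T_tT_s^*\|_{2\to2}\le\delta^{d-1}$ gives
\[
\|T_tT_s^*\|_{r'\to r}\lc
\delta^{\frac{2d}r-1}(1+|t-s|/\delta)^{-2\gamma/r}.
\]
Splitting dyadically in $|t-s|$, we find
$\sum_{s\in\cE}(1+|t-s|/\delta)^{-\gamma}\lc jK$ for each $t\in\cE$. By
Young's inequality for kernels, the symmetric matrix
$(1+|t-s|/\delta)^{-2\gamma/r}$ therefore maps $\ell^{r'}(\cE)$ to
$\ell^r(\cE)$ with norm $O((jK)^{2/r})$. Thus
\[
\|T\|_{2\to r}^2=\|TT^*\|_{r'\to r}\lc\delta^{\frac{2d}r-1}(jK)^{2/r}.
\]
Interpolating with $\|T\|_{1\to\infty}\lc\delta^{-1}$, we get
$\|T\|_{p\to q}\lc\delta^{d/q-1/p}(jK)^{1/q}$ on the segment from $(1,0)$
to $(\frac12,\frac1r)$. This segment contains $Q_{4,\gamma}$, where
$q=dp$.
\end{proof}

\subsection{Summing the frequencies}

\begin{lem}\label{lem:sum}
Let $\W\subset[0,1]^2$ be a convex set on which $p\le q$. Suppose that for
each point of $\W$ and each $\eps>0$ we have
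$\|M_E^j\|_{p\to q}=O(2^{j\eps})$. Then $\cT_E$ contains the interior of
$\W$. If $\W$ contains $Q_1$ and $Q_{2,\beta}$, with $\beta=\dM E$, then
$\cT_E$ also contains $[Q_1,Q_{2,\beta})$.
\end{lem}

\begin{proof}
There is a point $P_0$ strictly between $Q_1$ and $Q_{2,\beta}$ at which
the norms of $M_E^j$ decay geometrically. If $\beta<d-1$, take
$P_0=(\frac12,\frac12)$ and use
$\|M_E^j\|_{2\to2}\lc\delta^{(d-1)/2}N(E,\delta)^{1/2}$. Otherwise $d=2$
and $\beta=1$. We then take $P_0=(\frac14,\frac14)$ and use the estimate
\begin{equation}\label{eq:bourgain}
\|M^j_{[1,2]}\|_{4\to4}\lc2^{-j\eps_0}\quad\text{for some }\eps_0>0
\qquad(d=2)
\end{equation}
of Bourgain \cite{Bo} and Mockenhaupt, Seeger and Sogge \cite{MSS}.

The point $Q_1$ is trivially in $\cT_E$. Every other point in the
statement has the form $(1-s)P+sP_0$ with $P\in\W$ and $0<s\le1$.
Linearizing the supremum and interpolating, we get geometric decay at such
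a point, and we can sum in $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $0<\eps<1$. The hypotheses of Proposition~\ref{prop:single} hold with
$K=C_{E,\eps}\,\delta^{-\eps}$. Indeed, the first follows from
$\dM E=\beta$. For the second, use \eqref{eq:dim} with $s=\gamma+\eps$ if
$|I|\ge\delta^{1-\eps}$, and use $N(I,\delta)\le2\delta^{-\eps}$
otherwise. Now apply Lemma~\ref{lem:sum} with $\W=\cQ(\beta,\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:planar}: Separated sectors}
\label{sec:sectors}

\subsection{An inequality for finite sums}
Let $n\ge1$. A \emph{block} of length $2^k$ is a subset of
$\{0,\dots,2^n-1\}$ of the form $\{l2^k,\dots,(l+1)2^k-1\}$ with $l$ an
integer. For $0\le k\le n-2$, let $\cP_k$ be the set of pairs $(J,J')$ of
blocks of length $2^k$ that have one or two blocks of this length between
them. Let $\cP_{-1}$ be the set of pairs $(J,J)$ with $J$ a block of
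length~$1$.

\begin{lem}\label{lem:halving}
For complex numbers $z_0,\dots,z_{2^n-1}$ put $z_J=\sum_{\nu\in J}z_\nu$.
Then
\[
\Big|\sum_\nu z_\nu\Big|\le2\sum_{k=-1}^{n-2}m_k,\qquad\text{where }
m_k=\max_{(J,J')\in\cP_k}|z_Jz_{J'}|^{1/2}.
\]
\end{lem}

\begin{proof}
Call a union of two adjacent blocks of equal length a \emph{window}. A
window $W$ of length $2^{k+2}$ consists of consecutive blocks
$J_1,J_2,J_3,J_4$ of length $2^k$. If $|z_{J_1}|>m_k$, then
$|z_{J_3}|,|z_{J_4}|\le m_k$, and we set $W'=J_1\cup J_2$. If
$|z_{J_4}|>m_k$, then $|z_{J_1}|,|z_{J_2}|\le m_k$, and we set
$W'=J_3\cup J_4$. If neither holds, we set $W'=J_2\cup J_3$. In each case
$W'$ is a window of half the length, and $|z_W|\le|z_{W'}|+2m_k$. Start
with the whole index set and repeat until the window has length $2$. The
sum over that window is at most $2m_{-1}$ in modulus.
\end{proof}

\subsection{Angular decomposition}
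Let $n=\lceil j/2\rceil$, so that $2^{-n}\approx\delta^{1/2}$. Choose a
nonnegative $\zeta\in C_c^\infty((-\frac34,\frac34))$ whose integer
translates add up to $1$. For $0\le\nu<2^{n+2}$ and
$\xi=|\xi|(\cos\phi,\sin\phi)$ set
\[
\zeta_\nu(\xi)=\zeta(2^{n+1}\phi/\pi-\nu),
\]
where $\phi$ is taken within $\pi$ of $2^{-n-1}\pi\nu$. These functions
add up to $1$ on $\R^2\setminus\{0\}$. Put $T_t^\nu=T_t\zeta_\nu(D)$.
Rotating by multiples of $\pi/2$, we see that it suffices to estimate
$\sum_{0\le\nu<2^n}T^\nu_tf$. For a block $J$ write
\[
f_J=\psi(\delta|D|)\sum_{\nu\in J}\zeta_\nu(D)f,\qquad
T_t^Jf=\sum_{\nu\in J}T^\nu_tf=\delta^{1/2}e^{it|D|}f_J.
\]
Summing over the blocks of a given length, we have
$\sum_J\|f_J\|_2^2\le\|f\|_2^2$.

We need two estimates. The first is the familiar bound from \cite{SSS},
\begin{equation}\label{eq:sss}
\|T_t^\nu\|_{\infty\to\infty}\lc\delta^{1/2},\qquad1\le t\le2.
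\end{equation}
To check it, rotate so that $\nu=0$. Multiply the symbol by $e^{-it\xi_1}$
and substitute $\xi=(\delta^{-1}\eta_1,\delta^{-1/2}\eta_2)$. Neither step
changes the $L^1$ norm of the kernel. With
$\kappa=(\eta_1^2+\delta\eta_2^2)^{1/2}$, the symbol becomes
$\delta^{1/2}$ times
\[
\exp\Big(\frac{it\eta_2^2}{\kappa+\eta_1}\Big)\,\psi(\kappa)\,
\zeta\Big(\frac{2^{n+1}}\pi\arctan\frac{\delta^{1/2}\eta_2}{\eta_1}\Big),
\qquad\eta_1>0.
\]
This function is supported where $\eta_1\approx1$ and $|\eta_2|\lc1$, and
its derivatives are bounded uniformly in $\delta$ and $t$. So
\eqref{eq:sss} follows.

The second estimate is proved in \S\ref{sec:bilinear}.

\begin{prop}\label{prop:bilinear}
Let $0<\alpha\le1$. Let $f,g$ be Schwartz functions on $\R^2$ with Fourier
support in $\{0<|\xi|\le4/\delta\}$. Suppose that the angle between any
point of $\operatorname{supp}\widehat f$ and any point of
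$\operatorname{supp}\widehat g$ lies in $[\alpha/2,8\alpha]$. Then for
every finite set $\cE\subset\R$,
\[
\sum_{t\in\cE}\big\|e^{it|D|}f\cdot e^{it|D|}g\big\|_2^2
\lc\delta^{-2}\alpha\sup_{|I|=\delta/\alpha^2}\#(\cE\cap I)\,
\|f\|_2^2\|g\|_2^2.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:planar} given
Proposition \ref{prop:bilinear}}
Fix $k$ with $-1\le k\le n-2$ and put $\alpha=2^{k-n}$. Consider the
bilinear operator
\[
B_k(f,g)(x,t,J,J')=T_t^Jf(x)\,T_t^{J'}g(x),
\]
whose values are functions on $\R^2\times\cE\times\cP_k$. By
\eqref{eq:sss},
\begin{equation}\label{eq:Binf}
\|B_k(f,g)\|_\infty\lc\alpha^2\|f\|_\infty\|g\|_\infty.
\end{equation}

We claim that for $(J,J')\in\cP_k$,
\begin{equation}\label{eq:pair}
\sum_{t\in\cE}\|T_t^Jf\cdot T_t^{J'}g\|_2^2
\lc K\alpha^{1-2\gamma}\|f_J\|_2^2\|g_{J'}\|_2^2.
\end{equation}
If $k\ge0$, then $2^k+1\le|\nu-\nu'|\le2^{k+2}-1$ for $\nu\in J$ and
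$\nu'\in J'$. The angles between the Fourier supports of $f_J$ and
$g_{J'}$ therefore lie in $[\frac\pi4\alpha,\frac{9\pi}4\alpha]$. An
interval of length $\delta/\alpha^2$ contains at most $K\alpha^{-2\gamma}$
points of $\cE$, so Proposition~\ref{prop:bilinear} gives \eqref{eq:pair}.
If $k=-1$, then $\widehat{f_J}$ is supported in a set of measure
$O(\alpha\delta^{-2})$. By the Cauchy--Schwarz inequality and Plancherel's
theorem,
\[
\|T_t^Jf\|_\infty^2\,\|T_t^Jg\|_2^2\lc\alpha\|f_J\|_2^2\|g_J\|_2^2.
\]
In this case $\#\cE\le K\delta^{-\gamma}\le K\alpha^{-2\gamma}$, and
\eqref{eq:pair} follows again.

Summing \eqref{eq:pair} over all pairs in $\cP_k$ gives
\begin{equation}\label{eq:B2}
\|B_k(f,g)\|_2^2\lc K\alpha^{1-2\gamma}\|f\|_2^2\|g\|_2^2.
\end{equation}
Since $p=\frac32+\gamma\ge2$, we may interpolate \eqref{eq:Binf} and
\eqref{eq:B2} by the bilinear Riesz--Thorin theorem
\cite[Theorem 4.4.1]{BL}. The result is
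\begin{equation}\label{eq:Bp}
\|B_k(f,f)\|_p^p\lc K\alpha^{1-2\gamma}\alpha^{2(p-2)}\|f\|_p^{2p}
=K\|f\|_p^q.
\end{equation}

Now apply Lemma~\ref{lem:halving} at each point $(x,t)$, with
$z_\nu=T_t^\nu f(x)$. Because $q=2p$,
\[
m_k(x,t)^q\le\sum_{(J,J')\in\cP_k}|B_k(f,f)(x,t,J,J')|^p.
\]
Hence $\|m_k\|_{L^q(\R^2\times\cE)}\lc K^{1/q}\|f\|_p$ by \eqref{eq:Bp}.
There are $n\le j$ values of $k$, and the theorem follows.\qed

\section{Proof of Proposition \ref{prop:bilinear}: A change of variables}
\label{sec:bilinear}

Put $L=\alpha^2/\delta$ and $\Lambda=\sup_{|I|=1/L}\#(\cE\cap I)$. The set
$\cE$ enters only through a sampling inequality of Plancherel--P\'olya
type. If $h\in L^2(\R)$ is supported in $[0,CL]$ and
$H(t)=\int e^{it\tau}h(\tau)\,d\tau$, then
\begin{equation}\label{eq:sampling}
\sum_{t\in\cE}|H(t)|^2\lc L\Lambda\|h\|_2^2.
\end{equation}
To see this, take a Schwartz function $u$ with $\widehat u=1$ on $[0,C]$,
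and let $u_L(t)=Lu(Lt)$. Then $H=H*u_L$, and so $|H|^2\lc|H|^2*|u_L|$.
Since $\sum_{t\in\cE}|u_L(t-s)|\lc L\Lambda$ for all $s$,
\eqref{eq:sampling} follows from Plancherel's theorem.

The directions of the points of $\operatorname{supp}\widehat g$ lie in an
arc $\Omega\subset S^1$ of length $O(\alpha)$. In polar coordinates, the
Fourier transform of $e^{it|D|}f\cdot e^{it|D|}g$ at $\xi$ equals
$(2\pi)^{-2}e^{it|\xi|}\int_\Omega H_{\xi,\omega}(t)\,d\omega$, where
\begin{gather*}
H_{\xi,\omega}(t)=\int_0^\infty e^{it\tau(r)}\,
\widehat f(\xi-r\omega)\,\widehat g(r\omega)\,r\,dr,\\
\tau(r)=|\xi-r\omega|+r-|\xi|.
\end{gather*}
Fix $\xi$ and $\omega$ linearly independent, and let $\phi(r)$ be the
angle between $\xi-r\omega$ and $\omega$. Projecting $\xi$ onto the
direction of $\xi-r\omega$ shows that
$|\xi|\ge|\xi-r\omega|+r\cos\phi(r)$. Thus
\[
\tau'(r)=1-\cos\phi(r)>0,\qquad0\le\tau(r)\le r\tau'(r).
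\]
Where the integrand is nonzero, we have $\tau'\approx\alpha^2$ and
$r\le4/\delta$, and hence $\tau\lc L$. We take $\tau$ as the variable of
integration and apply \eqref{eq:sampling} with
$h(\tau(r))=\widehat f(\xi-r\omega)\widehat g(r\omega)r/\tau'(r)$. This
gives
\begin{align*}
\sum_{t\in\cE}|H_{\xi,\omega}(t)|^2
&\lc L\Lambda\int_0^\infty
|\widehat f(\xi-r\omega)\widehat g(r\omega)|^2\frac{r^2}{\tau'(r)}\,dr\\
&\lc\delta^{-2}\Lambda\int_0^\infty
|\widehat f(\xi-r\omega)\widehat g(r\omega)|^2\,r\,dr.
\end{align*}
By Plancherel's theorem and the Cauchy--Schwarz inequality in $\omega$,
the sum in the proposition is at most a constant times
\[
\alpha\int_{\R^2}\int_\Omega\sum_{t\in\cE}|H_{\xi,\omega}(t)|^2\,d\omega\,d\xi
\lc\alpha\delta^{-2}\Lambda
\iint|\widehat f(\xi-\eta)\widehat g(\eta)|^2\,d\eta\,d\xi.
\]
The last integral is a constant times $\|f\|_2^2\|g\|_2^2$.\qed

\section{Lower bounds}\label{sec:lower}

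We return to general $d\ge2$. It is convenient to use two affine functions
of the point $\pq$, namely
\[
a=\tfrac dq-\tfrac1p,\qquad
b=\tfrac{d-1}2\big(1-\tfrac1p-\tfrac1q\big).
\]
At $Q_{4,\gamma}$, $Q_{3,\beta}$ and $Q_{2,\beta}$, the pair $(qa,qb)$
takes the values $(0,\gamma)$, $(\beta,0)$ and
$(d-1,\frac{\beta+1-d}2)$, respectively. In the projective coordinates
$(qa,qb)$, the set $\cQ(\beta,\gamma)\setminus\{Q_1\}$ is the part of the
strip $0\le qa\le d-1$ on or above the broken line through these three
points. So $\cQ(\beta,\gamma)$ is described by the inequalities
\begin{equation}\label{eq:Q}
p\le q,\qquad a\ge0,\qquad a+2b\ge\beta/q,\qquad
\gamma a+\beta b\ge\beta\gamma/q.
\end{equation}
In particular, $\cQ(0,\gamma)=\cQ(0,0)$, and
$\cQ(1,1)\subset\cQ(\beta,\gamma)\subset\cQ(0,0)$.

The test functions in the next proof are taken from \cite[\S4]{AHRS} and
\cite[\S5]{RS}.

\begin{lem}\label{lem:lower}
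At every point of $\overline{\cT_E}$ we have $p\le q$, $a\ge0$, and
\[
a+2b\ge\frac{\dM E}q,\qquad
\frac a{1-\theta}+b\ge\frac{\dS E}q\quad(0\le\theta<1).
\]
\end{lem}

\begin{proof}
These conditions are closed, so we may consider a point of $\cT_E$.
Testing on sums of distant translates of a bump function gives $p\le q$.
Below, $\delta$ is small, and indicator functions can be replaced by
continuous majorants of comparable norm.

Let $f$ be the indicator function of $\{|y|\le2\delta\}$. Then
$M_Ef(x)\gtrsim\delta^{d-1}$ whenever $|x|$ is within $\delta$ of $E$.
Thus $\delta^{d-1}(\delta N(E,\delta))^{1/q}\lc\delta^{d/p}$, that is,
\begin{equation}\label{eq:ball}
N(E,\delta)^{1/q}\lc\delta^{-(a+2b)}.
\end{equation}

Next let $I\subset[1,2]$ be an interval with $|I|\ge\delta$ that meets
$E$. Fix $t_0\in I$ and put $\rho=(\delta/|I|)^{1/2}$, so that
$\delta/\rho\le\delta^{1/2}\le\rho\le1$. Let $f$ be the indicator function
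of
\[
S=\big\{y:\ \big||y|^2-t_0^2\big|\le21\delta,\ |y+t_0e_d|\le5\rho\big\},
\]
a set of measure $O(\delta\rho^{d-1})$. Consider the points
$x=(t-t_0)e_d+(h',h_d)$ with $t\in E\cap I$, $|h'|\le\delta/\rho$ and
$|h_d|\le\delta$. They fill a set of measure
$\gtrsim\delta N(E\cap I,\delta)(\delta/\rho)^{d-1}$. For a unit vector
$\omega$ with $|\omega-e_d|\le\rho$, write
\[
x-t\omega=-t_0\omega+v,\qquad v=(t-t_0)(e_d-\omega)+(h',h_d).
\]
Since $|t-t_0|\le\delta/\rho^2$ and $1-\omega_d\le\rho^2/2$, we have
$|v|\le3\delta/\rho$ and $|\langle v,\omega\rangle|\le3\delta$. It follows
that $x-t\omega\in S$, and so $M_Ef(x)\gtrsim\rho^{d-1}$. Therefore
\[
\rho^{d-1}\big(\delta^d\rho^{1-d}N(E\cap I,\delta)\big)^{1/q}
\lc(\delta\rho^{d-1})^{1/p},
\]
which is the inequality
\begin{equation}\label{eq:knapp}
N(E\cap I,\delta)^{1/q}\lc\delta^{-a}(|I|/\delta)^b.
\end{equation}

Taking $|I|=\delta$ gives $a\ge0$. If $|I|\ge\delta^\theta$, then
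$\delta^{-1}\le(|I|/\delta)^{1/(1-\theta)}$, so the right side of
\eqref{eq:knapp} is at most $(|I|/\delta)^{a/(1-\theta)+b}$. Together with
\eqref{eq:ball}, this proves the lemma.
\end{proof}

\begin{cor}\label{cor:lower}
\textup{(i)} If $\beta=\dM E$, then
$\overline{\cT_E}\subset\cQ(\beta,\beta)$.

\textup{(ii)} Let $0<\beta\le\gamma\le1$. If $\dM E\ge\beta$ and
$\dS E\ge\gamma$ for all $\theta\in(1-\beta/\gamma,1)$, then
$\overline{\cT_E}\subset\cQ(\beta,\gamma)$.
\end{cor}

\begin{proof}
Compare Lemma~\ref{lem:lower} with \eqref{eq:Q}. For (i) take $\theta=0$,
and for (ii) let $\theta$ decrease to $1-\beta/\gamma$.
\end{proof}

\begin{remarka}
Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower} give
$\overline{\cT_E}=\cQ(\beta,\gamma)$ for the $(\beta,\gamma)$-regular sets
of \cite{RS}. Since $\cT_{E\cup E'}=\cT_E\cap\cT_{E'}$, they also give
\cite[Theorem 1.4]{RS}, on finite unions of such sets.
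\end{remarka}

\section{Unions of finite Cantor sets}\label{sec:cantor}

Our building blocks are finite Cantor sets, as in \cite[\S5]{AHRS}. Given
a sequence of pairs with $0<\beta_n\le\gamma_n\le1$, $n\ge1$, put
\[
\ell_n=2^{-n-n^2(1/\beta_n-1/\gamma_n)},\qquad
I_n=[1+2^{-n},\,1+2^{-n}+\ell_n].
\]
Starting from $I_n$, repeatedly replace each interval by the two
subintervals of relative length $2^{-1/\gamma_n}$ at its ends. Generation
$k$ consists of $2^k$ intervals of length $2^{-k/\gamma_n}\ell_n$ with
disjoint interiors. Let $E_n$ be the set of left endpoints of the
intervals of generation $n^2$. Every generation covers $E_n$. Define
\begin{equation}\label{eq:E}
E=\bigcup_{n\ge1}E_n\subset[1,2].
\end{equation}
Since $I_n\subset[1+2^{-n},1+2^{1-n}]$, we have
\begin{equation}\label{eq:tail}
E\subset E_1\cup\dots\cup E_j\cup[1,1+2^{-j}]\qquad(j\ge1).
\end{equation}
The $2^{n^2}$ points of $E_n$ are $\delta_n$-separated, where
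$\delta_n=2^{-n-n^2/\beta_n}$. Hence
\begin{equation}\label{eq:many}
N(E\cap I_n,\delta_n)\ge2^{n^2-1}=\tfrac12(\ell_n/\delta_n)^{\gamma_n}.
\end{equation}

\begin{lem}\label{lem:cover}
For $0<\delta<1$ and $|I|\ge\delta$,
\[
N(E_n\cap I,\delta)\le12(|I|/\delta)^{\gamma_n},\qquad
N(E_n,\delta)\le12\,\delta^{-\beta_n}.
\]
Moreover, $\dA E\le\sup_n\gamma_n$.
\end{lem}

\begin{proof}
For the first bound we may assume that $\delta<\ell_n$ and $|I|\le\ell_n$.
Let $k$ be the last generation with lengths at least $|I|$, and let $l$ be
the first with lengths at most $\delta$. Then $I$ meets at most three
intervals of generation $k$. Each of them contains
$2^{l-k}\le4(|I|/\delta)^{\gamma_n}$ intervals of generation $l$.

If $\delta\le2^{-n^2/\beta_n}$, the second bound follows from
$\#E_n=2^{n^2}$. Otherwise $\ell_n\le\delta^{1-\beta_n/\gamma_n}$, and we
apply the first bound to an interval of length
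$\delta^{1-\beta_n/\gamma_n}$ containing $I_n$.

Finally, consider $E\cap I$. The sets $E_n$ with $2^{1-n}\le\delta$ lie in
$[1,1+\delta]$. At most three of those with $2^{-n}\ge|I|$ meet $I$. There
are $O(\log(2|I|/\delta))$ other values of $n$. So the first bound gives
$N(E\cap I,\delta)\lc\log(2|I|/\delta)\,(|I|/\delta)^{\sup\gamma_n}$.
\end{proof}

\begin{prop}\label{prop:intersection}
If each pair in the sequence $(\beta_n,\gamma_n)$ occurs infinitely often,
then the set \eqref{eq:E} satisfies
$\overline{\cT_E}=\bigcap_n\cQ(\beta_n,\gamma_n)$.
\end{prop}

\begin{proof}
Denote the intersection by $\W$. Apply Proposition~\ref{prop:single}, with
$K=12$, to each of the $j+1$ sets on the right of \eqref{eq:tail}. For
$E_n$ use the pair $(\beta_n,\gamma_n)$, and for the interval use
$(\beta_1,\gamma_1)$. We obtain $\|M_E^j\|_{p\to q}\lc j^2$ on $\W$. By
Lemma~\ref{lem:sum}, the interior of $\W$ lies in $\cT_E$. This interior
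is nonempty because $\W\supset\cQ(1,1)$, so $\W\subset\overline{\cT_E}$.

For the converse, let $n\to\infty$ through the indices at which
$(\beta_n,\gamma_n)$ equals a fixed pair $(\beta,\gamma)$. Then
\[
\frac{\log2^{n^2}}{\log(1/\delta_n)}\to\beta,\qquad
\frac{\log\ell_n}{\log\delta_n}\to1-\frac\beta\gamma.
\]
By \eqref{eq:many}, $\dM E\ge\beta$, and $\dS E\ge\gamma$ for
$\theta>1-\beta/\gamma$. Corollary~\ref{cor:lower} now gives
$\overline{\cT_E}\subset\cQ(\beta,\gamma)$.
\end{proof}

\section{The characterization of type sets}\label{sec:type}

We now prove Theorem~\ref{thm:type}.

\subsection{Necessity, and part (ii)}
The set $\overline{\cT_E}$ is closed and convex. By
Theorem~\ref{thm:upper} and Corollary~\ref{cor:lower}, it satisfies
\eqref{eq:sandwich} with $\beta=\dM E$ and $\gamma=\dqA E$.

Suppose that it satisfies \eqref{eq:sandwich} with some pair
$(\beta,\gamma)$. Then it meets the diagonal in the segment
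$[Q_1,Q_{2,\beta}]$. This determines $\beta$, so $\beta=\dM E$. It also
contains $Q_{4,\gamma}$, where $a=0$ and $b=\gamma/q$. Hence
Lemma~\ref{lem:lower} gives $\dqA E\le\gamma$, and (ii) follows.

\subsection{Sufficiency}
Let $\W$ be a closed convex set satisfying \eqref{eq:sandwich}. If
$\beta=0$, then $\W=\cQ(0,0)$ and we may take $E=\{1\}$. Assume that
$\beta>0$. We claim that for every $P\notin\W$ there are
$0<\beta'\le\gamma'\le\gamma$ with
\begin{equation}\label{eq:separate}
\W\subset\cQ(\beta',\gamma'),\qquad P\notin\cQ(\beta',\gamma').
\end{equation}

If $P\notin\cQ(\beta,\beta)$, take $\beta'=\gamma'=\beta$. Otherwise,
choose an affine function $F$ with $F\ge0$ on $\W$ and $F(P)<0$. The
functions $a$, $b$ and $1/q$ span the affine functions on the plane, so we
can write $F=\lambda a+\mu b-c/q$. Three vertices of $\cQ(\beta,\beta)$
belong to $\W$, so $F$ is negative at the fourth, which is $Q_{4,\beta}$.
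Evaluating $F$ at $Q_{4,\beta}$, $Q_{4,\gamma}$ and $Q_{3,\beta}$ gives
\[
\mu\beta<c\le\mu\gamma,\qquad c\le\lambda\beta.
\]
Consequently $\mu$, $c$ and $\lambda$ are positive. Put $\beta'=c/\lambda$
and $\gamma'=c/\mu$, so that $0<\beta'\le\beta<\gamma'\le\gamma$. For the
pair $(\beta',\gamma')$, the last inequality in \eqref{eq:Q} says exactly
that $F\ge0$. The other three hold on $\cQ(\beta,\beta)$ because
$\beta'\le\beta$. This proves \eqref{eq:separate}.

The complements of these quadrangles form an open cover of
$\R^2\setminus\W$. Choose a countable subcover, and list its pairs
$(\beta',\gamma')$ in a sequence in which each occurs infinitely often. By
Proposition~\ref{prop:intersection}, the set \eqref{eq:E} satisfies
$\overline{\cT_E}=\W$. This completes the proof of (i).

\subsection{Part (iii)}
Carry out the preceding construction with the least admissible $\gamma$.
By (ii) and Lemma~\ref{lem:cover}, the resulting set $E$ has
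$\dA E=\gamma$.

For $\gamma<\gamma_*\le1$, let $G$ be the set \eqref{eq:E} built from the
pairs $(\gamma_*/n,\gamma_*)$. Lemma~\ref{lem:cover} and \eqref{eq:many}
give $\dA G=\gamma_*$. For each $m\ge1$, Lemma~\ref{lem:cover} and
\eqref{eq:tail} give
\[
N(G,2^{-j})\le1+\sum_{n<m}2^{n^2}+12j\,2^{j/m},
\]
so $\dM G=0$. By Theorem~\ref{thm:upper}, $\cT_G$ contains the interior of
$\cQ(0,0)$, and hence that of $\W$. Thus $\cT_{E\cup G}=\cT_E\cap\cT_G$
has closure $\W$, while $\dA(E\cup G)=\gamma_*$.\qed

\end{document}
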